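# Elements of finite order in a Bruhat cell

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$, with Weyl group $W$ and flag variety $\mathcal B$. The $G$-orbits on $\mathcal B\times\mathcal B$ are denoted by $\mathcal O_w$ ($w\in W$). Put
$$\mathfrak B_w=\{(g,B)\in G\times\mathcal B;\ (B,gBg^{-1})\in\mathcal O_w\}.$$
Let $C$ be a conjugacy class of $W$ and let $C_{min}$ be its set of shortest elements. For $w\in C_{min}$ the image of $\mathfrak B_w$ in $G$ depends only on $C$ ([L1, 0.2]). We call it $G_C$. It is the union of the conjugacy classes of $G$ that meet the Bruhat cell of $w$.

Let $m(C)$ be the largest order of an eigenvalue of $w\in C$ on the reflection representation, with $m(C)=1$ if $W=1$. We prove the following theorem.

**Theorem 0.2.** *Assume that $G$ is adjoint. Let $C$ be any conjugacy class of $W$ and let $N\ge1$. Then $G_C$ contains an element $g$ with $g^N=1$ if and only if $N\ge m(C)$.*

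There is no restriction on $p$, which may be bad and may divide $N$. The number $m(C)$ can be far smaller than the order of $w$. For example, for a signed permutation with negative cycles of lengths $p_1\ge\dots\ge p_\sigma$ and no positive cycles, it is $2p_1$.

The theorem has two applications whose statements do not involve Bruhat cells. The first concerns Lusztig's surjection $\Phi$ from conjugacy classes of $W$ to unipotent classes of $G$ (see [L1], [L2] and 4.1). It gives the order of every unipotent element by a single formula.

**Theorem 0.3.** *Assume that $p>0$. For any $C$, the order of an element of $\Phi(C)$ is the smallest power of $p$ which is $\ge m(C)$.*

For the second application, let $K$ be an algebraic closure of the fraction field of the ring of Witt vectors of $\mathbf k$. Let $\mathfrak o$ be the integral closure of that ring in $K$. We regard $G$ as a split group over $\mathbf Z$.

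**Theorem 0.4.** *Assume that $p>0$. If $p=2$, assume also that the centre of $G_K$ has an odd number of connected components (for example, that $G$ is adjoint). Then every element of finite order of $G(\mathbf k)$ is the reduction of an element of $G(\mathfrak o)$ of the same order.*

Some hypothesis is needed for $p=2$, since an involution in $SL_2(\mathbf k)$ does not lift to an involution.

**0.5.** For the Coxeter class, $G_C$ is the set of regular elements and $m(C)$ is the Coxeter number when $G$ is simple. In that case 0.2 goes back to Kostant [Ko] for $p=0$, and 0.3 is part of Testerman's order formula [Te]; see also [Mc]. The orders of the unipotent classes of the exceptional groups can be read from the tables in [La1].

Shan, Yan and Zhao [SYZ] call $m(C)$ the cyclotomic level of $C$. For $p=0$ they show that it is the least $j$ such that $(\operatorname{ad}\log u)^{2j}=0$, where $u\in\Phi(C)$. For good $p$, Theorem 0.3 can be deduced from this and [Te]. What 0.3 adds is that the same formula holds for bad $p$, including for the classes that exist only there.

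Lawther [La2] found by calculation that, for adjoint $G$, the dimension of $\{g;\ g^N=1\}$ does not depend on $p$. Cook [Co] compared individual classes in different characteristics. Theorem 0.4 explains Lawther's result; see 4.5.

Section 1 relies on ideas from the theory of good elements of Geck–Michel [GM] and He–Nie [HN]. In particular, 1.4 is a discrete form of the gradient flow of [HN]. The use of rotating eigenvectors to produce braids comes from [BM]. Adams and He [AH] used good elements to compute powers in the Tits group. The deformation in 2.5 resembles the one used in the theory of sheets.

**0.6.** Theorem 0.2 is proved in Section 3. The main step is Proposition 2.2, an existence statement over $\mathfrak o$ for possibly disconnected groups. Its proof is an induction with two alternating steps: a Levi subgroup produces the case $N=m(C)$, and a deformation inside a parabolic subgroup produces all larger $N$. No classification of unipotent classes and no computer calculation is used. The types of root systems are distinguished only in 1.7.

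Theorems 0.3 and 0.4 are deduced in Section 4 from the known properties of $\Phi$, whose published proofs are case by case. Section 5 gives a second proof of existence when $N$ is a power of $p$. It yields a weak form of a congruence expected in [L1, 1.2(d)]; the full congruence is not proved here.

**0.7. Notation.** The length function of $W$ is $l$, the set of simple reflections is $S$, and the longest element is $w_0$. For $J\subset S$ we have the parabolic subgroup $W_J$, its root system $R_J$ and the standard Levi subgroup $L_J$. The canonical lift of $y\in W$ to the braid monoid is $\mathbf y$. The lift of the longest element of $W_J$ is $\Delta_J$, and $\Delta=\Delta_S$. If $p=0$ we put $\mathfrak o=K=\mathbf k$. The reduction of $g\in G(\mathfrak o)$ is written $\bar g$. The map $G(\mathfrak o)\to G(\mathbf k)$ is surjective.

## 1. Braids attached to elliptic classes

**1.1.** Let $V\ne0$ be the Euclidean space spanned by the coroots of a reduced root system $R$, and let $A\subset V$ be the fundamental chamber. Let $\delta$ be an isometry of $V$ preserving $R$ and $A$. We extend $l$ and $y\mapsto\mathbf y$ to $W\rtimes\langle\delta\rangle$ by giving $\delta$ length $0$.

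In this section $C$ is a $W$-conjugacy class in $W\delta$ which is *elliptic*, that is, its elements fix no nonzero vector of $V$. We define $C_{min}$ and $m=m(C)$ as in 0.1. Let
$$0<\theta_1<\dots<\theta_k\le\pi$$
be the angles such that the $e^{\pm i\theta_j}$ are the eigenvalues of an element of $C$. The characteristic polynomial has integer coefficients, so $\theta_1=2\pi/m$.

**1.2.** We recall the description of the braid group by paths ([Br], [De]). Let $V^\circ$ be the set of points of $V\otimes\mathbf C$ at which no root vanishes. Let $y\in W\rtimes\langle\delta\rangle$ and let $\gamma$ be a path in $V^\circ$ from $A+iV$ to $yA+iV$. The pair $(y,\gamma)$ determines an element of the braid group extended by $\delta$, which depends only on the homotopy class of $\gamma$. The product of $(y,\gamma)$ and $(y',\gamma')$ is given by $\gamma$ followed by $y\gamma'$. The braid monoid embeds in the braid group.

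Call a smooth path $\gamma$ *positive* if, for every root $\alpha$, the argument of $\alpha(\gamma(t))$ has positive derivative wherever $\operatorname{Re}\alpha(\gamma(t))=0$. After a small perturbation, $\operatorname{Re}\gamma$ crosses the walls one at a time. The braid of $\gamma$ is then the positive word formed by the types of these walls, times a power of $\delta$. If no hyperplane is crossed twice, this braid is $\mathbf y$. For example, if $\operatorname{Re}z$ is regular, the half turn $e^{it}z$ ($0\le t\le\pi$) gives $\Delta$.

**1.3.** Let $z_1,\dots,z_k\in V\otimes\mathbf C$ be such that no root vanishes on all of them. For a root $\alpha$, let $j(\alpha)$ be the least $j$ with $\alpha(z_j)\ne0$. For $\varphi\in\mathbf R^k$ put
$$z(\varphi)=\sum_j a_je^{i\varphi_j}z_j,$$
where the $a_j$ are positive and the ratios $a_{j+1}/a_j$ are small. For $j=j(\alpha)$, the function $a_j^{-1}\alpha(z(\varphi))$ is then $C^1$-close to $e^{i\varphi_j}\alpha(z_j)$. In particular $z(\mathbf R^k)\subset V^\circ$, so two paths in $\mathbf R^k$ with the same ends give homotopic paths in $V^\circ$.

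Say that $\varphi$ is *admissible* if $\operatorname{Re}(e^{i\varphi_j}\alpha(z_j))\ne0$ for every $\alpha$, where $j=j(\alpha)$. The approximation above gives the following.

(a) *Let $\varphi,\varphi'$ be admissible, with $\varphi_j\le\varphi'_j$ for all $j$. If the ratios are small enough, the segment from $\varphi$ to $\varphi'$ gives a positive path. With $j=j(\alpha)$, this path does not cross the hyperplane of $\alpha$ if $\varphi_j'=\varphi_j$, and it crosses it at most once if $\varphi'_j-\varphi_j\le\pi$.*

Only finitely many segments will be used.

**1.4.** Let $w\in C_{min}$ and let $d$ be an even multiple of its order. Let $E_j\subset V\otimes\mathbf C$ be its $e^{i\theta_j}$-eigenspace and put $c_j=2-2\cos\theta_j$. Then $0<c_1<\dots<c_k$. The map $\operatorname{Re}:\bigoplus E_j\to V$ is surjective. By avoiding countably many proper real subspaces we can choose $z_j\in E_j$ such that:

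(i) $\operatorname{Re}(\zeta\alpha(z_j))\ne0$ whenever $\zeta^d=1$ and the root $\alpha$ is nonzero on $E_j$;

(ii) all the vectors $x_n=\sum_jc_j^{-n}\operatorname{Re}z_j$ ($n\ge0$) are regular, and $x_0\in A$.

For a regular vector $x\in yA$ ($y\in W$), put $\lambda(x)=l(y^{-1}wy)$. This is the number of hyperplanes separating $x$ from $wx$. Hence $d\lambda(x)$ is the sum, over the positive roots $\alpha$, of the number of sign changes of the cyclic sequence $(\alpha(w^rx))_{r\in\mathbf Z/d}$. We show:

(a) *$\lambda(x_{n+1})\le\lambda(x_n)$.*

Let $b_r=\alpha(w^rx_{n+1})$. Since $x_n=(2-w-w^{-1})x_{n+1}$, we have
$$\alpha(w^rx_n)=2b_r-b_{r+1}-b_{r-1}.$$
This number is nonzero. It is therefore positive where $b$ attains its maximum on a maximal run of positive terms, and negative where $b$ attains its minimum on a maximal run of negative terms. So it changes sign at least as often as $b$ does. This proves (a).

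By (a) and the minimality of $l(w)$, we have $\lambda(x_n)=l(w)$ for all $n$. Take $n$ large and put $a_j=c_j^{-n}$. After conjugating all the data by an element of $W$, we have $w\in C_{min}$ and $\operatorname{Re}z(0)=x_n\in A$. *We keep this $w$ in 1.5 and 1.6.*

By (i), all points of $(2\pi/d)\mathbf Z^k$ are admissible. We have $wz(\varphi)=z(\varphi+\theta)$, where $\theta=(\theta_1,\dots,\theta_k)$. By 1.3(a), the segment from $0$ to $\theta$ gives $\mathbf w$. Hence the segment from $0$ to $N\theta$ gives $\mathbf w^N$.

The vector $v=\operatorname{Re}z_1$ lies in the closure of $A$, so the roots vanishing on it form $R_J$ for some $J\subsetneq S$. By (i) they are also the roots vanishing on $z_1$, and the roots vanishing on $E_1$. Thus $w(R_J)=R_J$, and $W_J$ fixes $z_1$.

**1.5.** Assume that $\delta=1$. We show:

(a) *If $N\ge m$, then $\mathbf w^N=\Delta^2b$ for a positive braid $b$.*

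(b) *If $0<N<m$, then $\mathbf w^N=\Delta^\epsilon\mathbf yb$, where $\epsilon\in\{0,1\}$, $y\in W$, and $b$ is a positive word in the elements of $J$.*

It suffices to prove (a) for $N=m$. Go from $0$ to $(2\pi,\dots,2\pi)$ and then to $m\theta$. The first segment gives $\Delta^2$, and the second is positive by 1.3(a).

For (b), go from $0$ to $(N\theta_1,\dots,N\theta_1)$ and then to $N\theta$. The first segment is the path $e^{it}z(0)$ with $0\le t\le N\theta_1<2\pi$. It gives a braid $\mathbf y$ if $N\theta_1\le\pi$, and a braid $\Delta\mathbf y$ otherwise. The second segment is positive and ends in the chamber $w^NA$. It crosses only hyperplanes of $R_J$, all of which contain $w^Nv$. So the walls that it crosses have types in $J$. This proves (b).

**1.6.** We return to arbitrary $\delta$. Write $w=xw_1$, where $x\in W_J$ and $w_1\in W\delta$ permutes the simple roots of $R_J$. Then
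$$l(x'w_1)=l(x')+l(w_1)\qquad(x'\in W_J).$$
Let $\delta'$ be the restriction of $w_1$ to the span $V_J$ of the coroots of $R_J$. Let $C'$ be the $W_J$-conjugacy class of $x\delta'$. When $J=\emptyset$ we put $m(C')=1$. We show:

(a) *$C'$ is elliptic and $m(C')<m$. If $x'\delta'\in C'_{min}$, then $x'w_1\in C_{min}$.*

(b) *$\mathbf w_1^m=\Delta^2\Delta_J^{-2}\delta^m$.*

The element $x\delta'$ is the restriction of $w$ to $V_J$, so it has no eigenvalue $1$. As $V_J$ is orthogonal to $E_1$, it does not have the eigenvalue $e^{2\pi i/m}$. Its characteristic polynomial has integer coefficients, so it has no eigenvalue of order $m$. If $x'\delta'\in C'_{min}$, then $x'w_1$ is $W_J$-conjugate to $w$ and is not longer than $w$. This proves (a).

To prove (b), apply 1.3 to the pair of vectors $z_1,\rho$, where $\rho$ is the sum of the positive coroots of $R_J$. For this pair we have $\operatorname{Re}z(0)\in A$ and
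$$w_1z(\varphi_1,\varphi_2)=z(\varphi_1+\theta_1,\varphi_2).$$
The points of $(2\pi/d)\mathbf Z\times\pi\mathbf Z$ are admissible. By 1.3(a), the segment from $0$ to $(\theta_1,0)$ gives $\mathbf w_1$. Hence $\mathbf w_1^m$ is $\delta^m$ times the braid of the loop from $0$ to $(2\pi,0)$. The loop from $0$ to $(0,2\pi)$ gives $\Delta_J^2$, and the loop from $0$ to $(2\pi,2\pi)$ gives $\Delta^2$. Now (b) follows.

**1.7.** We need one more fact.

(a) *If $\delta$ permutes the irreducible components of $R$ transitively, then $\delta^m=1$.*

Suppose that there are $f$ components. The characteristic polynomial of $w$ is $\chi(X^f)$, where $\chi$ is the characteristic polynomial of $w^f$ on one component. So $w^f$ is elliptic on that component, and its smallest angle there is $f\theta_1$. This reduces (a) to the case where $R$ is irreducible and $\delta\ne1$.

*Type $A$.* Here $w=-y$, where $y$ is a permutation without the eigenvalue $-1$. All cycles of $y$ are odd. Hence all eigenvalues of $w$ have even order.

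*Type $D$, with $\delta$ of order $2$.* Here $w$ is a signed permutation whose cycles are all negative, and $m$ is twice the length of the longest cycle.

*Type $E_6$.* Again $w=-y$ with $y\in W$. The orders of the eigenvalues of $y$ divide one of the degrees $2,5,6,8,9,12$. If $m$ were odd, we would have $m=3$. Then all eigenvalues of $y$ other than $1$ would have order $6$. Choose a parabolic subsystem in which $y$ is elliptic. On its span we would have $\det(1-y)=1$. But $1-y$ maps the weight lattice of this subsystem into its root lattice, and these lattices differ for every nonempty subdiagram of $E_6$. This is a contradiction.

*Type $D_4$, with $\delta$ of order $3$.* Some eigenvalue of $w$ has order divisible by $3$. Since $\dim V=4$, we could have $3\nmid m$ only if $m=4$. Choose basic invariants of degrees $2,4,4,6$ on which $\delta$ acts by $1,\omega,\omega^2,1$, where $\omega$ has order $3$. All of them must vanish on an eigenvector of $w$ with eigenvalue $i$, which is impossible.

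## 2. Roots of a central element

**2.1.** Let $G$ be a split reductive group over $\mathbf Z$ with a pinning. Let $T\subset B$ be the corresponding torus and Borel subgroup, and let $\delta$ be a pinned automorphism of finite order. For $J\subset S$ put
$$\varepsilon_J=\prod_{\alpha\in R_J,\ \alpha>0}\alpha^\vee(-1),\qquad \varepsilon=\varepsilon_S.$$
The element $\varepsilon_J$ is central in $L_J$, and $\varepsilon_J^2=1$.

We use the following properties of the Tits lifts ([Ti]; see also [AH]). There is a homomorphism from the braid group extended by $\delta$ to $G(\mathbf Z)\rtimes\langle\delta\rangle$. It takes $\mathbf y$ to a representative $n_y$ of $y$, and $\Delta_J^2$ to $\varepsilon_J$. If $y$ takes a simple root $\alpha$ to a simple root $\beta$, then conjugation by $n_y$ takes the pinning of $\alpha$ to that of $\beta$.

In the rest of this section $G$ is semisimple and simply connected, and $C\subset W\delta$ is an elliptic class. Call $g\in G(\mathfrak o)\delta$ *$C$-adapted* if $\bar g$ is $G(\mathbf k)$-conjugate to an element of $Bn_wB$ for some $w\in C_{min}$. No condition is imposed on the position of $g$ over $K$.

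**Proposition 2.2.** *Let $N\ge m(C)$ be such that $\delta^N=1$. Then there is a $C$-adapted element $g\in G(\mathfrak o)\delta$ with $g^N=\varepsilon$.*

The proof occupies 2.3–2.5 and is by induction on $\dim G$. The case $G=1$ is trivial. The statement is compatible with products, so we may assume that $\delta$ permutes the simple factors transitively. Put $m=m(C)$. By 1.7(a) we have $\delta^m=1$.

**2.3.** We first treat the case $N=m$. We use the notation of 1.6 and put $n=n_{w_1}$. By 1.6(b),
$$n^m=\varepsilon\varepsilon_J,\qquad \delta'^m=1.$$

Let $G'$ be the simply connected cover of the derived group of $L_J$, with its induced pinning and Borel subgroup $B'$. Let $\iota:G'\to G$ be the natural map. Conjugation by $n$ corresponds under $\iota$ to the pinned automorphism $\delta'$ of $G'$.

By 1.6(a), the induction hypothesis applies to $G',\delta',C'$ and the integer $m$. After conjugating by $G'(\mathfrak o)$, we obtain $h\in G'(\mathfrak o)$ and $x'\delta'\in C'_{min}$ such that
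$$\bar h\in B'n_{x'}B',\qquad \iota\big(h\,\delta'(h)\cdots\delta'^{m-1}(h)\big)=\varepsilon_J.$$
Put $g=\iota(h)n$. Then $g^m=\varepsilon_Jn^m=\varepsilon$. Since the lengths of $x'$ and $w_1$ add, we have $\bar g\in Bn_{x'w_1}B$. By 1.6(a), $g$ is $C$-adapted.

**2.4.** Let $g$ be as in 2.3. In this subsection we work over $K$. Identify the roots of unity of $K$ with $\mathbf Q/\mathbf Z$. This gives a homomorphism
$$e:X_*(T)\otimes\mathbf Q\to T(\mathfrak o)$$
with kernel $X_*(T)$. Let $T_0$ be the identity component of $T^\delta$. It contains regular elements of $G$, so its centralizer is $T$.

The element $g$ has finite order. Hence it normalizes a Borel subgroup and a maximal torus of that subgroup ([St, 7.5]). Since $T=T_0\cdot\{t\delta(t)^{-1};\ t\in T\}$, it follows that $g$ is $G(K)$-conjugate to $\delta e(x)$ for some $x\in X_*(T_0)\otimes\mathbf Q$. For every such $x$ we have $e(mx)=\varepsilon$, so these $x$ lie in a lattice. Choose one of smallest norm. We show:

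(a) *Let $c$ be rational, $0<c<1$. Then $t=\delta e(cx)$ fixes no nonzero vector in the sum of the root spaces $\mathfrak g_\alpha$ with $\alpha(x)\ne0$.*

Let $H$ be the identity component of the centralizer of $t$ in $G$. It is reductive, and $T_0$ is a maximal torus of it. If (a) fails, then $H$ has a root which does not vanish on $x$. The corresponding reflection $r$ is represented by an element of $H$ that normalizes $T_0$, and hence normalizes $T$. Thus $|rx|=|x|$ and $rx\ne x$.

Conjugation by this element takes $\delta e(x)=t\,e((1-c)x)$ to
$$t\,e((1-c)rx)=\delta e\big(cx+(1-c)rx\big).$$
The vector $cx+(1-c)rx$ is shorter than $x$, contrary to the choice of $x$. This proves (a).

**2.5.** Now let $N>m$, with $\delta^N=1$, and put $c=m/N$. Let $P\supset T$ be the parabolic subgroup over $\mathbf Z$ whose roots are the $\alpha$ with $\alpha(x)\ge0$. Let $U$ be its unipotent radical and $L\supset T$ its Levi subgroup. All three are $\delta$-stable.

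Let $t=\delta e(cx)$. Then $t^N=e(mx)=\varepsilon$. By 2.4(a), the $U$-conjugacy class of $t$ is open in $tU$ over $K$. It is also closed, being an orbit of a unipotent group on an affine variety. Hence:

(a) *Every element of $tU(K)$ has $N$-th power $\varepsilon$.*

Write $g=h\,\delta e(x)\,h^{-1}$ with $h\in G(K)$. Since $G/P$ is proper and $\mathfrak o$ is a valuation ring, we have $G(K)=G(\mathfrak o)P(K)$. So after conjugating $g$ by $G(\mathfrak o)$ we may assume that $h\in P(K)$.

The element $s=e((c-1)x)\in T(\mathfrak o)$ is central in $L$. Therefore
$$gsU(K)=h\,tU(K)\,h^{-1}.$$
By (a), every element of $gsU(K)$ has $N$-th power $\varepsilon$.

It remains to find a $C$-adapted element in this coset. Choose $y\in G(\mathbf k)$ and $w\in C_{min}$ with $y^{-1}\bar gy\in Bn_wB$. This relation is preserved when $\bar g$ is multiplied on the right by an element of $B_1=yBy^{-1}$.

The group $B_1\cap P_{\mathbf k}$ contains a maximal torus of $G_{\mathbf k}$. That torus is $U(\mathbf k)$-conjugate to a maximal torus of $L_{\mathbf k}$, and every maximal torus of $L_{\mathbf k}$ contains $\bar s$. Hence there is $\bar u\in U(\mathbf k)$ with $\bar u\bar s\bar u^{-1}\in B_1$. Lift it to $u\in U(\mathfrak o)$ and put
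$$g'=g\,usu^{-1}.$$
Then $g'$ is $C$-adapted and lies in $gsU(K)$. So $g'^N=\varepsilon$, and Proposition 2.2 is proved.

## 3. Proof of Theorem 0.2

**3.1.** Let $G$ be as in 0.1 and let $C$ be any conjugacy class of $W$. There are a subset $I\subset S$ and an elliptic class $C_I$ of $W_I$ such that $(C_I)_{min}\subset C_{min}$; see [GP, §3.1, §3.2]. The reflection representation of $W$ restricts to that of $W_I$ plus a trivial representation. Hence $m(C_I)=m(C)$. Write $L=L_I$. We have $L_{C_I}\subset G_C$.

Apply 2.2, with $\delta=1$, to the simply connected cover of the derived group of $L$. We obtain:

(a) *If $N\ge m(C)$, there is $g\in L(\mathfrak o)$ with $g^N=\varepsilon_I$ and $\bar g\in L_{C_I}$.*

Suppose that $G$ is adjoint. Then the centre of $L$ is a torus, so it contains an element $a\in T(\mathfrak o)$ with $a^N=\varepsilon_I$. The reduction of $ga^{-1}$ lies in $G_C$ and has $N$-th power $1$. This proves the existence statement of 0.2.

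**3.2.** The converse follows from the next statement, in which $G$ need not be adjoint.

(a) *If $g\in G_C$ and $0<N<m(C)$, then $g^N$ is not central.*

Choose $(g,B)\in\mathfrak B_w$ with $w\in(C_I)_{min}$. Then $g$ lies in the parabolic subgroup of type $I$ containing $B$. Passing to its Levi quotient, we may assume that $C$ is elliptic. We may then assume that $w$ is the element chosen in 1.4.

Suppose that $g^N$ is central. The Borel subgroups $g^rBg^{-r}$ ($0\le r\le N$) determine a gallery of type $\mathbf w^N$ from $B$ to $B$. Applying a braid relation to a gallery does not change its ends. By 1.5(b) there are therefore $B',B''\in\mathcal B$ with
$$(B,B')\in\mathcal O_{w_0^\epsilon},\qquad (B',B'')\in\mathcal O_y,\qquad (B'',B)\in\bigcup_{x\in W_J}\mathcal O_x.$$
The relative position of $(B',B)$ is $w_0^\epsilon$ by the first relation, and it lies in $yW_J$ by the other two. Hence
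$$w^N\in w_0^\epsilon yW_J=W_J,$$
and $w^N$ fixes $z_1$. But $w^Nz_1=e^{2\pi iN/m}z_1\ne z_1$. This contradiction proves (a) and completes the proof of Theorem 0.2.

## 4. Unipotent elements and lifting

**4.1.** In this section $p>0$. We use the following properties of $\Phi$.

(a) *If $C$ is elliptic, then $\Phi(C)\subset G_C$, and $\Phi(C)$ lies in the closure of every unipotent class contained in $G_C$.*

(b) *For any $C$, with $C_I$ and $L$ as in 3.1, the class $\Phi(C)$ contains the class $\Phi_L(C_I)$ defined in terms of $L$.*

(c) *Every unipotent class of $G$ is of the form $\Phi(C)$.*

Statement (a) is [L1, 0.4] when $p$ is good. For bad $p$ it is [L2, 4.8] in the exceptional types and the main result of [LX] in the classical types. For (b) and (c) see [L1, 4.5].

**4.2.** We prove Theorem 0.3. By 4.1(b) we may assume that $C$ is elliptic. Let $u\in\Phi(C)$, and let $N$ be the smallest power of $p$ which is $\ge m(C)$. By 4.1(a) and 3.2(a), the order of $u$ is at least $m(C)$, hence at least $N$.

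The map from $G$ to its adjoint group is a bijection on unipotent elements and preserves their orders. So 0.2 provides a unipotent element $g\in G_C$ with $g^N=1$. By 4.1(a), $u$ lies in the closure of the class of $g$. Hence $u^N=1$, and the theorem is proved.

**4.3.** We prove Theorem 0.4 for unipotent elements. For $N\ge1$, let $\Lambda_N\subset G(\mathbf k)$ be the set of reductions of the elements $g\in G(\mathfrak o)$ with $g^N=1$. We show:

(a) *$\Lambda_N$ is closed and stable under conjugation.*

Consider the scheme $\{g^N=1\}$ over the ring of Witt vectors, and let $X$ be the schematic closure of its generic fibre. It is flat and of finite type over a complete discrete valuation ring. Every closed point of its special fibre therefore lifts to a point over a finite extension of that ring. Thus $\Lambda_N=X(\mathbf k)$, which is closed. Stability under conjugation follows from the surjectivity of $G(\mathfrak o)\to G(\mathbf k)$.

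Let $u\in G(\mathbf k)$ be unipotent of order $N$. By 4.1(b) and (c) we may assume that $u\in\Phi_L(C_I)$, with the notation of 3.1. By 0.3 we have $N\ge m(C)$. Let $g\in L(\mathfrak o)$ be as in 3.1(a).

There is an element $a\in T(\mathfrak o)$, central in $L$, with $a^N=\varepsilon_I$. If $p$ is odd, take $a=\varepsilon_I$. If $p=2$, the component group of the centre of $L_K$ is a quotient of that of the centre of $G_K$, so it has odd order. Hence $\varepsilon_I$ lies in the connected centre of $L_K$, where it has an $N$-th root.

The reduction of $ga^{-1}$ lies in $\Lambda_N\cap L_{C_I}$, and it is unipotent because $N$ is a power of $p$. By 4.1(a) for $L$, the closure of its class contains $u$. By (a) we have $u\in\Lambda_N$. A lift of $u$ with $N$-th power $1$ has order exactly $N$, as required.

**4.4.** Now let $su$ be the Jordan decomposition of an arbitrary element of finite order of $G(\mathbf k)$. We may assume that $s\in T(\mathbf k)$. Let $\tilde s\in T(\mathfrak o)$ be its lift of the same order, which is prime to $p$. A root is trivial on $\tilde s$ if and only if it is trivial on $s$. Let $R_H$ be the set of these roots, and let $H\supset T$ be the corresponding split reductive subgroup of $G$ over $\mathfrak o$. A unipotent element commuting with $s$ lies in the connected centralizer of $s$, so $u\in H(\mathbf k)$.

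We check that $H$ satisfies the hypothesis of 0.4 when $p=2$. We must show that $X^*(T)/\mathbf ZR_H$ has no $2$-torsion. By assumption this holds for $X^*(T)/\mathbf ZR$, where $R$ is the root system of $G$. So it suffices to treat $\mathbf ZR/\mathbf ZR_H$, and we may assume that $R$ is irreducible.

Let $n_i$ be the marks of the extended Dynkin diagram, and let $k_i$ be the Kac coordinates of the image of $\tilde s$ in the adjoint group ([Ka, §8.6]). The order of that image is $\sum n_ik_i$, and this is odd. Up to conjugacy, $R_H$ has as a basis the nodes with $k_i=0$. Hence the torsion subgroup of $\mathbf ZR/\mathbf ZR_H$ has order $\gcd\{n_i;\ k_i\ne0\}$, which is odd.

By 4.3, $u$ has a lift $\tilde u\in H(\mathfrak o)$ of the same order. It commutes with $\tilde s$. So $\tilde s\tilde u$ is a lift of $su$ of the same order. Theorem 0.4 is proved.

**4.5.** Under the hypothesis of 0.4, we have shown that $X(\mathbf k)$ is all of $\{g\in G(\mathbf k);\ g^N=1\}$, with $X$ as in 4.3. Each irreducible component of $X_K$ is the conjugacy class of an element of $T(\mathfrak o)$. Its closure therefore has a nonempty special fibre, of the same dimension. We obtain:

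(a) *For every $N$, the variety $\{g;\ g^N=1\}$ has the same dimension over $\mathbf k$ and over $K$.*

For adjoint groups this is the independence of $p$ found in [La2].

## 5. A congruence

**5.1.** Let $G$ be semisimple of rank $r$ and split over a finite field $\mathbf F_q$ of characteristic $p$. Put $\Gamma=G(\mathbf F_q)$. Let $C$ be elliptic and let $w\in C_{min}$. For a power $N$ of $p$, let $Y_N$ be the set of $\mathbf F_q$-points $(g,B)$ of $\mathfrak B_w$ with $g^N=1$.

**Proposition 5.2.** *If $N<m(C)$, then $Y_N=\emptyset$. If $N\ge m(C)$, then $|Y_N|/|\Gamma|$ is a $p$-adic integer congruent to $1$ modulo $p$.*

The first assertion is contained in 3.2(a). The second is proved in 5.3 and 5.4, without using Section 2 or 1.7. The argument is modelled on McKay's proof of Cauchy's theorem.

**5.3.** We have $|Y_N|=\sum_{g^N=1}\operatorname{tr}(gT_w)$, where $T_w$ is the Hecke operator on functions on $\mathcal B(\mathbf F_q)$. By [GP, 8.2.6] this does not depend on $w\in C_{min}$. So we take $w$ as in 1.4.

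Let $Z$ be the set of sequences $(B_j)_{j\in\mathbf Z/N}$ in $\mathcal B(\mathbf F_q)$ with $(B_j,B_{j+1})\in\mathcal O_w$ for all $j$. We show:

(a) *The stabilizer $\Gamma_\xi$ of each $\xi\in Z$ has order prime to $p$, and $|Z|/|\Gamma|\equiv1\pmod p$.*

By 1.5(a), $Z$ is in $\Gamma$-equivariant bijection with the set of closed rational galleries of type $\Delta\cdot\Delta b$. Such a gallery contains two opposite Borel subgroups, so its stabilizer lies in a torus. This gives the first assertion.

There are $|\Gamma|(q-1)^{-r}$ rational pairs of opposite Borel subgroups. The number of ways of completing one of them to a closed gallery is the coefficient of $T_{w_0}$ in $T_{w_0}T_b$. For $s\in S$ we have $T_{w_0}T_s\equiv-T_{w_0}\pmod q$. Hence
$$|Z|/|\Gamma|\equiv(-1)^{r+Nl(w)}\pmod p.$$
Since $w$ is elliptic, $l(w)\equiv r\pmod2$. Since either $N$ is odd or $p=2$, the right side is $1$ modulo $p$. This proves (a).

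**5.4.** Let $\sigma$ be the cyclic shift of $Z$. It commutes with $\Gamma$. The map $(g,B)\mapsto(g,(g^jBg^{-j})_j)$ identifies $Y_N$ with
$$\{(g,\xi)\in\Gamma\times Z;\ g\xi=\sigma\xi,\ g^N=1\}.$$
Let $y_\xi$ be the number of such pairs with second entry $\xi$. It is $0$ unless the orbit $\Gamma\xi$ is $\sigma$-stable.

Suppose that this orbit is $\sigma$-stable. Then the group
$$E=\{(g,j)\in\Gamma\times\mathbf Z/N;\ g\xi=\sigma^j\xi\}$$
is an extension of $\mathbf Z/N$ by $\Gamma_\xi$. By 5.3(a), its Sylow $p$-subgroups map isomorphically onto $\mathbf Z/N$. They therefore correspond bijectively to the elements $(g,1)\in E$ with $g^N=1$. By Sylow's theorem, $y_\xi\equiv1\pmod p$.

The remaining $\Gamma$-orbits are permuted by $\sigma$ in cycles of length divisible by $p$, and $|\Gamma_\xi|$ is constant along each cycle. Summing over representatives of the $\Gamma$-orbits, we get
$$\frac{|Y_N|}{|\Gamma|}=\sum_{\Gamma\xi\ \sigma\text{-stable}}\frac{y_\xi}{|\Gamma_\xi|}\equiv\sum_{\text{all }\Gamma\xi}\frac1{|\Gamma_\xi|}=\frac{|Z|}{|\Gamma|}\equiv1\pmod p.$$
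This proves Proposition 5.2.

**5.5.** For a unipotent class $\gamma$, let $\mathfrak B_w^\gamma$ be its inverse image in $\mathfrak B_w$. From 5.2 and 0.3 we deduce:

(a) *Let $N$ be a power of $p$. The sum of $|\mathfrak B_w^\gamma(\mathbf F_q)|/|\Gamma|$ over the unipotent classes $\gamma$ of elements of order $N$ is congruent modulo $p$ to $1$ if $\Phi(C)$ is one of these classes, and to $0$ otherwise.*

For the exceptional groups in good characteristic, Lusztig [L1, 1.2(d)] computed that each summand is a polynomial in $q$ whose constant term is $1$ for $\gamma=\Phi(C)$ and $0$ for the other classes. He expects the same for the classical groups. Statement (a) holds in all types and characteristics, but it does not separate classes whose elements have the same order.

## References

[AH] J. Adams and X. He, *Lifting of elements of Weyl groups*, J. Algebra 485 (2017).

[Br] E. Brieskorn, *Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe*, Invent. Math. 12 (1971).

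[BM] M. Broué and J. Michel, *Sur certains éléments réguliers des groupes de Weyl et les variétés de Deligne–Lusztig associées*, in: Finite reductive groups, Progr. Math. 141, Birkhäuser, 1997.

[Co] M. Cook, *Aspects of the conjugacy class structure of simple algebraic groups*, J. Algebraic Combin. 31 (2010).

[De] P. Deligne, *Les immeubles des groupes de tresses généralisés*, Invent. Math. 17 (1972).

[GM] M. Geck and J. Michel, *"Good" elements of finite Coxeter groups and representations of Iwahori–Hecke algebras*, Proc. London Math. Soc. 74 (1997).

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

[HN] X. He and S. Nie, *Minimal length elements of finite Coxeter groups*, Duke Math. J. 161 (2012).

[Ka] V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[Ko] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959).

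[La1] R. Lawther, *Jordan block sizes of unipotent elements in exceptional algebraic groups*, Comm. Algebra 23 (1995).

[La2] R. Lawther, *Elements of specified order in simple algebraic groups*, Trans. Amer. Math. Soc. 357 (2005).

[L1] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes*, Represent. Theory 15 (2011).

[L2] G. Lusztig, *Elliptic elements in a Weyl group: a homogeneity property*, Represent. Theory 16 (2012).

[LX] G. Lusztig and T. Xue, *Elliptic Weyl group elements and unipotent isometries with $p=2$*, Represent. Theory 16 (2012).

[Mc] G. McNinch, *Abelian unipotent subgroups of reductive groups*, J. Pure Appl. Algebra 167 (2002).

[SYZ] P. Shan, W. Yan and Q. Zhao, *Cyclotomic level maps and associated varieties of simple affine vertex algebras*, arXiv:2507.09254.

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

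[Te] D. Testerman, *$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups*, J. Algebra 177 (1995).

[Ti] J. Tits, *Normalisateurs de tores I. Groupes de Coxeter étendus*, J. Algebra 4 (1966).
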